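# Short proofs for the Bergman barycentric extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalaj, Gjokaj and Jaćimović proved four theorems on the barycentric extension of homeomorphisms of the unit sphere of $\mathbb C^n$: an extension theorem, a quasi-isometry theorem, an almost-isometry theorem, and a counterexample to injectivity. We give short, direct proofs of all four. The quasi-isometry theorem follows from one inequality, proved by testing the cross-ratio on a single quadruple, and its constants do not depend on $n$. We use no compactness theorem for quasi-Möbius maps, no CR Liouville theorem and no Moser theorem.

## 1. Results and previous work

Let $\mathbb B\subset\mathbb C^n$ be the unit ball, $S$ its boundary, and $\sigma$ the normalized surface measure on $S$. For $z,w\in\overline{\mathbb B}$ write
$$z\cdot w=\operatorname{Re}\langle z,w\rangle,\qquad q(z,w)=|1-\langle z,w\rangle|\le 2,\qquad s_z=\sqrt{1-|z|^2}.$$
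We scale the Bergman distance $d$ so that $|z|=\tanh d(0,z)$. Thus $\cosh d(0,z)=1/s_z$.

The Busemann functions and the visual (Poisson–Szegő) measures are
$$\beta_\xi(w)=\log\frac{q(w,\xi)^2}{1-|w|^2},\qquad d\sigma_z(\xi)=e^{-n\beta_\xi(z)}\,d\sigma(\xi).$$
The barycenter $\operatorname{bar}\mu$ of a non-atomic probability measure $\mu$ on $S$ is the minimizer of $V_\mu(w)=\int\beta_\xi(w)\,d\mu(\xi)$. The barycentric extension of a homeomorphism $f:S\to S$ is
$$E(f)(z)=\operatorname{bar}(f_*\sigma_z).$$

The CR metric on $S$ is $\rho=\sqrt q$. The cross-ratio of four distinct points is
$$[\xi_1,\xi_2,\xi_3,\xi_4]=\frac{\rho(\xi_1,\xi_2)\,\rho(\xi_3,\xi_4)}{\rho(\xi_1,\xi_3)\,\rho(\xi_2,\xi_4)}.$$
Let $\eta,\theta$ be increasing homeomorphisms of $[0,\infty)$. A homeomorphism $f$ of $S$ is

- *$\eta$-quasisymmetric* if $\rho(f\xi,f\zeta)/\rho(f\xi,f\zeta')\le\eta\big(\rho(\xi,\zeta)/\rho(\xi,\zeta')\big)$ for all distinct $\xi,\zeta,\zeta'$;
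- *$\theta$-quasi-Möbius* if $[f\xi_1,\dots,f\xi_4]\le\theta([\xi_1,\dots,\xi_4])$ for all distinct $\xi_1,\dots,\xi_4$;
- *$\varepsilon$-almost Möbius* if it changes every cross-ratio by a factor in $[e^{-\varepsilon},e^{\varepsilon}]$.

The following statements contain Theorems 1.1–1.4 of [KGJ].

**Theorem 1 (extension).** For every homeomorphism $f$ of $S$, the map $E(f)$ is well defined and real-analytic in $\mathbb B$, and it extends continuously to $\overline{\mathbb B}$ with boundary value $f$. For $A,A'\in\operatorname{Aut}(\mathbb B)$ we have $E(A\circ f\circ A')=A\circ E(f)\circ A'$ and $E(A|_S)=A$.

**Theorem 2 (quasi-isometry).** Let $F=E(f)$ and $G=E(f^{-1})$. If $f$ is $\theta$-quasi-Möbius, then for all $x,y\in\mathbb B$,
$$\cosh d(Fx,y)\le 4\,\theta\big(8\cosh d(x,Gy)\big).\tag{$*$}$$
If $f$ is $\eta$-quasisymmetric, there are $L\ge1$ and $C,D\ge0$, depending only on $\eta$, such that for all $x,y\in\mathbb B$,
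$$L^{-1}d(x,y)-C\le d(Fx,Fy)\le L\,d(x,y)+C,$$
$$d(GFx,x)\le D,\qquad d(FGy,y)\le D.$$

**Theorem 3 (almost-isometry).** There is an absolute constant $c_0>0$ with the following property. Let $n\ge2$ and $M>1$, and let $f$ be $\varepsilon$-almost Möbius with $\varepsilon<c_0(1-1/M)^4/n^2$. Then $E(f)$ is a real-analytic $M$-bi-Lipschitz diffeomorphism of $(\mathbb B,d)$. All Bergman singular values of its differential lie in $[1/M,M]$, so its dilatation is at most $M^2$.

**Theorem 4 (counterexample).** For $n\ge2$ there is a real-analytic, $\rho$-bi-Lipschitz diffeomorphism $h$ of $S$ such that $E(h)$ maps a whole circle to $0$. The map $h$ preserves the standard contact form and is isotopic to the identity through maps that do so. In particular, $h$ is quasisymmetric and CR-orientation-preserving, while $E(h)$ is not injective and has singular points.

### Previous work

The construction is due to Douady and Earle [DE]. Their last section treats real balls and includes Tukia's almost-isometry theorem. Busemann barycenters in rank one symmetric spaces are studied in [BCG]; see also [IS]. For explicit cross-ratio estimates in the disc, see [HM]. The existence of *some* quasi-isometric extension of a quasisymmetric map follows from [BS].

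For $E(f)$ on the complex ball, the only earlier proofs of the four theorems that I know are those of [KGJ]. Their counterexample is modelled on Laugesen's [La].

### What is new

| Statement | Proof in [KGJ] | Proof here |
|---|---|---|
| Theorem 1 | Convexity and Hessians of Busemann functions; separate arguments for interior continuity and for two kinds of cluster point | Jensen's inequality for three numbers; one dominated convergence for the boundary values |
| Theorem 2 | Compactness of normalized quasi-Möbius families and their inverses; joint continuity of $E(f)(z)$ in $(f,z)$ | One quadruple of points, giving $(*)$ |
| Theorem 3 | The same compactness and continuity; the CR Liouville theorem | The triangle inequality at antipodal pairs |
| Theorem 4 | Disc packing; the relative Moser theorem; a contact lift | An explicit twist |

The conclusions are also stronger. Inequality $(*)$ is new, and the constants in Theorem 2 are explicit and independent of $n$. Theorem 3 has a rate and needs no orientation hypothesis. The map in Theorem 4 is real-analytic.

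Several routine steps are the same as in [DE] and [KGJ]: normalization by automorphisms, the derivative formula (7), the subdivision of geodesics in §4, and the covering argument in §5. They are all included below.

## 2. Standard facts

Besides calculus, we use the following facts from [Ru, §§1.4, 2.2, 2.3, 3.3, 5.1]. For $a\in\mathbb B$, the map
$$\varphi_a(z)=\frac{a-s_az-(1+s_a)^{-1}\langle z,a\rangle a}{1-\langle z,a\rangle}\tag{1}$$
is an involutive automorphism that interchanges $0$ and $a$. Every automorphism is a Bergman isometry of the form $U\varphi_a$ with $U$ unitary. Moreover,
$$q(\varphi_az,\varphi_aw)=\frac{s_a^2\,q(z,w)}{q(z,a)\,q(w,a)}\qquad(z,w\in\overline{\mathbb B}),\tag{2}$$
$$A_*\sigma_z=\sigma_{Az}\quad(A\in\operatorname{Aut}\mathbb B),\qquad\int\xi\,d\sigma_z(\xi)=z.\tag{3}$$
The function $\rho$ is a metric on $S$, and $\operatorname{Aut}(\mathbb B)$ is transitive on ordered pairs of distinct points of $S$. For $n\ge2$, the squared modulus of the first coordinate has density $(n-1)(1-r)^{n-2}$ on $[0,1]$ under $\sigma$.

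By (2), automorphisms preserve cross-ratios. Formula (1) is jointly continuous on $\{(a,z)\in\overline{\mathbb B}\times S:a\ne z\}$, and it gives $\varphi_a(z)=a$ when $|a|=1$.

We call a continuous map $g:S\to S$ **balanced** if $\int g\,d\sigma=0$.

## 3. Proof of Theorem 1

**The barycenter.** Write $w=u\tanh t$ with $u\in S$ and $t>0$, and put $c=\langle u,\xi\rangle$. Then
$$e^{\beta_\xi(w)}=|\cosh t-c\sinh t|^2=\frac{|1-c|^2}{4}\,e^{2t}+\frac{1-|c|^2}{2}+\frac{|1+c|^2}{4}\,e^{-2t}.$$
The three coefficients are nonnegative and sum to $1$. Hence, using concavity of the logarithm,
$$-2t\,(u\cdot\xi)\le\beta_\xi(w)\le 2t,\tag{4}$$
and the first inequality is strict unless $\xi=\pm u$.

Let $\mu$ be a non-atomic probability measure. If $w\to\zeta\in S$, then $\beta_\xi(w)/t\to2$ boundedly for every $\xi\ne\zeta$. So $V_\mu(w)\to\infty$, and $V_\mu$ attains its minimum.

We have $\nabla V_\mu(0)=-2\int\xi\,d\mu$. If this vanishes, then (4) gives $V_\mu(w)>0=V_\mu(0)$ for all $w\neq0$. By (2), the function $V_{A_*\mu}\circ A-V_\mu$ is constant for each automorphism $A$, so any critical point can be moved to $0$. Thus every critical point of $V_\mu$ is a strict global minimum. There is therefore exactly one, and
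$$\operatorname{bar}(A_*\mu)=A(\operatorname{bar}\mu),\qquad \operatorname{bar}\mu=w\iff\int\varphi_w\,d\mu=0.$$

Together with (3), this shows that $F=E(f)$ is well defined and natural, and that
$$F(z)=w\iff\int\varphi_w\circ f\,d\sigma_z=0\iff\varphi_w\circ f\circ\varphi_z\ \text{is balanced}.\tag{5}$$
The identity is balanced, so $E(\mathrm{id})=\mathrm{id}$. Hence $E(A|_S)=A$.

**Boundary values.** Suppose that $z_j\to\zeta\in S$ and $w_j=F(z_j)\to w\in\overline{\mathbb B}$, with $w\ne f(\zeta)$. For every $\xi\neq\zeta$ we have $\varphi_{z_j}(\xi)\to\zeta$. So the balanced maps $\varphi_{w_j}\circ f\circ\varphi_{z_j}$ converge almost everywhere to the constant unit vector $\varphi_w(f\zeta)$. This contradicts dominated convergence. Hence $F(z)\to f(\zeta)$ as $z\to\zeta$.

**Analyticity.** By naturality and (5), it suffices to treat $E(g)$ near $0$ for a balanced homeomorphism $g$. The function
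$$\Psi(z,w)=V_{g_*\sigma_z}(w)=\int\beta_{g\xi}(w)\,e^{-n\beta_\xi(z)}\,d\sigma(\xi)$$
is real-analytic near $(0,0)$, since the power series of the integrand converges there absolutely and uniformly in $\xi$. From
$$\beta_\xi(w)=-2\,w\cdot\xi+|w|^2-\operatorname{Re}\big(\langle\xi,w\rangle^2\big)+O(|w|^3)$$
we get $\frac12\nabla_w\Psi=Hw-Tz+O(|z|^2+|w|^2)$. Here $H$ and $T$ are real-linear, $H$ is symmetric, and
$$Hu\cdot u=|u|^2-\int\operatorname{Re}\big(\langle g\xi,u\rangle^2\big)\,d\sigma(\xi),\qquad Tv=2n\int(v\cdot\xi)\,g(\xi)\,d\sigma(\xi).\tag{6}$$

For $|u|=1$, the first integrand is less than $1$ unless $g\xi=\pm u$. So $H$ is positive definite. The analytic implicit function theorem solves $\nabla_w\Psi=0$ for $w$ near $(0,0)$. By uniqueness of the critical point, the solution is $E(g)(z)$. Thus $E(g)$ is real-analytic near $0$, with
$$dE(g)_0=H^{-1}T.\tag{7}$$
This proves Theorem 1. ∎

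## 4. Proof of Theorem 2

**Lemma 5.** Let $g$ be balanced, $u\in S$ and $v\in\overline{\mathbb B}$. The set of $\xi\in S$ with
$$q(\xi,u)\ge\tfrac12\quad\text{and}\quad q(g\xi,v)\ge\tfrac12$$
has measure at least $1/6$.

*Proof.* The function $q(g\xi,v)$ is at most $2$. Its mean is at least $\big|\int(1-\langle g\xi,v\rangle)\,d\sigma\big|=1$. So it is at least $\frac12$ on a set of measure at least $1/3$.

On the other hand, $q(\xi,u)<\frac12$ forces $|\arg\langle\xi,u\rangle|<\pi/6$. This argument is uniformly distributed, so that happens on a set of measure at most $1/6$. ∎

**Proof of $(*)$.** Replacing $f$ by $\varphi_y\circ f\circ\varphi_x$, we may assume $x=y=0$. Put $a=F(0)$ and $b=G(0)$. We must show that $1/s_a\le4\,\theta(8/s_b)$.

By (5), the maps $\varphi_a\circ f$ and $\varphi_b\circ f^{-1}$ are balanced. We choose points $\xi_i$, with images $\zeta_i=f(\xi_i)$, in the following order.

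1. Choose $\xi_1$ with $q(\varphi_a\zeta_1,a)\ge\frac12$.
2. Put $\zeta_2=-\zeta_1$.
3. Choose $\xi_3$ with $q(\xi_3,\xi_1)\ge\frac12$ and $q(\varphi_a\zeta_3,a)\ge\frac12$.
4. Choose $\zeta_4$ with $q(\zeta_4,\zeta_3)\ge\frac12$ and $q(\varphi_b\xi_4,\varphi_b\xi_2)\ge\frac12$.

Steps 1 and 3 use Lemma 5 for $\varphi_a\circ f$, and step 4 uses it for $\varphi_b\circ f^{-1}$. These choices range over sets of positive measure, so the four points can be taken distinct.

Since $\varphi_a$ and $\varphi_b$ are involutions, (2) and $q\le2$ give
$$q(\zeta_1,\zeta_3)=\frac{s_a^2\,q(\varphi_a\zeta_1,\varphi_a\zeta_3)}{q(\varphi_a\zeta_1,a)\,q(\varphi_a\zeta_3,a)}\le 8s_a^2,\qquad q(\xi_2,\xi_4)=\frac{s_b^2\,q(\varphi_b\xi_2,\varphi_b\xi_4)}{q(\varphi_b\xi_2,b)\,q(\varphi_b\xi_4,b)}\ge\frac{s_b^2}{8}.$$
Therefore
$$[\zeta_1,\zeta_2,\zeta_3,\zeta_4]^2\ge\frac{2\cdot\frac12}{8s_a^2\cdot2}=\frac1{16s_a^2},\qquad[\xi_1,\xi_2,\xi_3,\xi_4]^2\le\frac{2\cdot2}{\frac12\cdot s_b^2/8}=\frac{64}{s_b^2}.$$
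The quasi-Möbius inequality for this quadruple gives $1/(4s_a)\le\theta(8/s_b)$, as required. ∎

**Quasisymmetric maps are quasi-Möbius.** This is due to Väisälä [Vä]; we include a proof. Write a cross-ratio as $t=aa'/(bb')$, where now $a\le a'$ are the two distances in the numerator and $b\le b'$ are the two in the denominator. Each numerator pair shares a point with each denominator pair. So the image cross-ratio is at most $\eta(a/b)\,\eta(a'/b')$.

We have $a/b'\le\sqrt t\le a'/b$. The triangle inequality gives $a'\le a+2b'$ and $b'\le b+2a'$. Hence
$$a'/b'\le\sqrt t+2,\qquad a/b=t\,b'/a'\le\sqrt t+2t.$$
Thus $f$ is quasi-Möbius with $\theta_0(t)=\eta(\sqrt t+2t)\,\eta(\sqrt t+2)$.

Interchanging $\xi_2$ and $\xi_3$ inverts the cross-ratio. So $f^{-1}$ is quasi-Möbius with $\theta_1(t)=1/\theta_0^{-1}(1/t)$.

**The quasi-isometry estimates.** Put $\theta=\max(\theta_0,\theta_1)$ and $\Theta(r)=\log\big(8\,\theta(8\cosh r)\big)$. Applying $(*)$ to $f$ and to $f^{-1}$ gives
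$$d(Fx,y)\le\Theta\big(d(x,Gy)\big),\qquad d(Gy,x)\le\Theta\big(d(y,Fx)\big).$$
Take $x=Gy$ in the first inequality and $y=Fx$ in the second. This gives both coarse inverse bounds, with $D=\Theta(0)$.

Next take $y=Fx'$ in the first inequality. This gives $d(Fx,Fx')\le\Theta(d(x,x')+D)$. Let $L=\max\{1,\Theta(1+D)\}$. Cutting a geodesic into pieces of length at most $1$, we obtain
$$d(Fx,Fx')\le L\,d(x,x')+L.$$
The same bound holds for $G$, so
$$d(x,x')\le2D+d(GFx,GFx')\le2D+L\,d(Fx,Fx')+L.$$
Theorem 2 follows with $C=L+2D$. ∎

## 5. Proof of Theorem 3

In this section $\varepsilon$ is smaller than a suitable absolute constant, and $\delta=\varepsilon^{1/4}$. All implied constants are absolute. We write $X\approx Y$ for $X=(1+O(\varepsilon))Y$.

The next lemma replaces both compactness and the Liouville theorem. Its proof adapts two ideas from the theory of exact Möbius maps: the conformal factor $\lambda$ (see [Bi]) and Bourdon's use of real hyperbolic planes [Bo].

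**Lemma 6.** Let $n\ge2$, and let $g$ be a balanced $\varepsilon$-almost Möbius homeomorphism. Then for all $\xi,\zeta\in S$ and $k=1,2$,
$$\operatorname{Re}\big(\langle g\xi,g\zeta\rangle^k\big)=\operatorname{Re}\big(\langle\xi,\zeta\rangle^k\big)+O(\delta).\tag{8}$$

*Proof.* **Step 1: the conformal factor.** Let $e_1=(1,0,\dots,0)$. Choose $A\in\operatorname{Aut}(\mathbb B)$ so that $h=g\circ A$ fixes $e_1$ and $-e_1$, and so that $p=h^{-1}(ie_1)$ satisfies $q(p,e_1)=q(p,-e_1)$. Double transitivity gives the first condition. For the second, use the maps $-\varphi_{re_1}$ with $-1<r<1$. They fix $\pm e_1$ and, by (2), multiply $q(\cdot,e_1)/q(\cdot,-e_1)$ by $(1+r)/(1-r)$.

Put $R(\xi,\zeta)=q(h\xi,h\zeta)/q(\xi,\zeta)$. Then $R(e_1,-e_1)=1$ and $R(p,e_1)=R(p,-e_1)$. For distinct points, the hypothesis gives
$$R(\xi_1,\xi_2)R(\xi_3,\xi_4)\approx R(\xi_1,\xi_3)R(\xi_2,\xi_4).$$
Define $\lambda(\xi)=R(\xi,e_1)$ for $\xi\ne\pm e_1$, and $\lambda(\pm e_1)=1$. The quadruple $(\xi,e_1,-e_1,p)$ gives $R(\xi,-e_1)\approx\lambda(\xi)$, which also holds for $\xi=p$. The quadruple $(\xi,\zeta,e_1,-e_1)$ then gives
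$$q(h\xi,h\zeta)\approx\lambda(\xi)\lambda(\zeta)\,q(\xi,\zeta).\tag{9}$$
This holds for all $\xi,\zeta\in S$, since the cases where the points coincide or one of them is $\pm e_1$ are immediate.

**Step 2: $\lambda$ is close to $1$.** Put $m(\zeta)=|h(\zeta)+h(-\zeta)|$. Unit vectors $u,v$ satisfy $|u+v|^2+q(u,v)^2=3+|\langle u,v\rangle|^2\le4$. Applying this to $h(\zeta)$ and $h(-\zeta)$, and using (9), we get
$$m(\zeta)^2+4\lambda(\zeta)^2\lambda(-\zeta)^2\le4+O(\varepsilon).\tag{10}$$

Suppose that $\lambda(\zeta)\approx1$ and $\lambda(-\zeta)\approx1$. Then $m(\zeta)=O(\sqrt\varepsilon)$ by (10). If $\langle\xi,\zeta\rangle$ is real, then $q(\xi,\zeta)+q(\xi,-\zeta)=2$. So (9) and the triangle inequality in $\mathbb C$ give
$$2\lambda(\xi)\approx q(h\xi,h\zeta)+q(h\xi,h(-\zeta))\ge2-m(\zeta).$$
The same lower bound holds for $\lambda(-\xi)$. Since $\lambda(\xi)\lambda(-\xi)\le1+O(\varepsilon)$ by (10), we conclude that
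$$\lambda(\xi)=1+O(\varepsilon+m(\zeta)).\tag{11}$$

We apply (11) twice. First take $\zeta=e_1$, where $m=0$. This shows that $\lambda\approx1$ on the symmetric set $\Sigma=\{\zeta\in S:\langle\zeta,e_1\rangle\in\mathbb R\}$.

Now let $\xi\in S$ be arbitrary. Two homogeneous real-linear equations in $\mathbb R^{2n}$ have a unit solution, because $n\ge2$. So there is $\zeta\in\Sigma$ with $\langle\xi,\zeta\rangle$ real. Hence (11) gives $\lambda=1+O(\sqrt\varepsilon)$ on all of $S$. By (10), $m=O(\delta)$ on all of $S$.

**Step 3: inner products.** Apply (9) to $(\xi,\zeta)$ and to $(\xi,-\zeta)$. By Step 2, for both signs,
$$|1\pm\langle h\xi,h\zeta\rangle|=|1\pm\langle\xi,\zeta\rangle|+O(\delta).$$
For a complex number $c$ we have $|1\pm c|^2=1\pm2\operatorname{Re}c+|c|^2$ and $\operatorname{Re}(c^2)=2(\operatorname{Re}c)^2-|c|^2$. So $\operatorname{Re}c$ and $\operatorname{Re}(c^2)$ are polynomials in $|1+c|$ and $|1-c|$. This proves (8) with $h$ in place of $g$.

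Finally, let $x=A^{-1}(0)$. Since $g$ is balanced, (3) gives $\int h\,d\sigma_x=0$. Therefore, for every $\zeta\in S$,
$$0=\int h\xi\cdot h\zeta\,d\sigma_x(\xi)=\int\xi\cdot\zeta\,d\sigma_x(\xi)+O(\delta)=x\cdot\zeta+O(\delta).$$
So $|x|=O(\delta)$. We have $A=U\varphi_x$ with $U$ unitary, so by (1) the map $A^{-1}$ is within $O(\delta)$ of a unitary map on $S$. Thus (8) passes from $h$ to $g=h\circ A^{-1}$. ∎

**Proof of Theorem 3.** Let $F=E(f)$ and fix $z\in\mathbb B$. The map $g=\varphi_{F(z)}\circ f\circ\varphi_z$ is balanced and $\varepsilon$-almost Möbius. By naturality and (7), the Bergman singular values of $dF_z$ are the Euclidean singular values of $H^{-1}T$.

By symmetry of $\sigma$,
$$\int\langle\xi,\zeta\rangle^2\,d\sigma(\xi)=0,\qquad\int(v\cdot\xi)(\xi\cdot\zeta)\,d\sigma(\xi)=\frac{v\cdot\zeta}{2n}.$$
In particular, $\int|v\cdot\xi|\,d\sigma\le(2n)^{-1/2}$ for $|v|=1$. Inserting (8) into (6), we find for all $v,\zeta\in S$ that
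$$H(g\zeta)\cdot g\zeta=1+O(\delta),\qquad Tv\cdot g\zeta=v\cdot\zeta+O(\sqrt n\,\delta).$$
As $\zeta$ varies, $g\zeta$ runs over all unit vectors. Since $H$ is symmetric, the first estimate gives $\|H-I\|=O(\delta)$. Maximizing the second over $\zeta$ gives $|Tv|=1+O(\sqrt n\,\delta)$. So all singular values of $H^{-1}T$ are $1+O(\sqrt n\,\varepsilon^{1/4})$. They lie in $[1/M,M]$ if $c_0$ is small enough.

Thus $F$ is a local diffeomorphism, and it is proper by Theorem 1. It is therefore a covering of the simply connected ball, and hence a diffeomorphism. Both $dF$ and $d(F^{-1})$ have Bergman norm at most $M$. Integrating along geodesics shows that $F$ is $M$-bi-Lipschitz. ∎

## 6. Proof of Theorem 4

Write $\xi=(w,\xi')\in\mathbb C\times\mathbb C^{n-1}$ and $r=|w|^2$. Let $\vartheta=\operatorname{Im}\langle d\xi,\xi\rangle$ be the standard contact form on $S$.

**Twists.** Let $\alpha$ be a real-valued analytic function near $[0,1]$ with $\alpha'(1)=0$. Then $-r\alpha'(r)/(1-r)$ is analytic near $[0,1]$; let $\gamma$ be a real primitive of it. Define
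$$h(w,\xi')=\big(e^{i\alpha(r)}w,\;e^{i\gamma(r)}\xi'\big).$$
This is a real-analytic diffeomorphism of $S$, whose inverse is obtained by changing the signs of $\alpha$ and $\gamma$. It satisfies
$$h^*\vartheta=\vartheta+r\,d\alpha+(1-r)\,d\gamma=\vartheta.$$
Scaling $(\alpha,\gamma)$ to zero gives the required isotopy to the identity.

Fix $\xi\in S$. The function $\zeta\mapsto\langle h\zeta,h\xi\rangle-\langle\zeta,\xi\rangle$ on $S$ vanishes at $\zeta=\xi$, and its differential there is $i(h^*\vartheta-\vartheta)=0$. By Taylor's theorem, its modulus is at most $C_h|\zeta-\xi|^2\le2C_h\,q(\zeta,\xi)$, with $C_h$ independent of $\xi$. Hence $q(h\zeta,h\xi)\le(1+2C_h)\,q(\zeta,\xi)$. The same argument applies to $h^{-1}$, so $h$ is $\rho$-bi-Lipschitz.

**Choice of $\alpha$.** Fix $t\in(0,1)$. By (5), $E(h)(te_1)=0$ if and only if $\int h\,d\sigma_{te_1}=0$. The density of $\sigma_{te_1}$ is $(1-t^2)^n|1-tw|^{-2n}$. So the last $n-1$ components of this integral vanish, by the symmetry $\xi'\mapsto-\xi'$.

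For the first component, write $(1-x)^{-n}=\sum_j b_jx^j$ and average over $\arg w$. This gives
$$\int e^{i\alpha(r)}w\,d\sigma_{te_1}=t\int_0^1e^{i\alpha(r)}k(r)\,dr,\tag{12}$$
where
$$k(r)=(n-1)(1-t^2)^n(1-r)^{n-2}\sum_{j\ge0}b_jb_{j+1}t^{2j}r^{j+1}.$$
The function $k$ is real and analytic near $[0,1]$. Put $K(r)=\int_0^rk$. Taking $\alpha=0$ in (12) and using (3) shows that $K(1)=1$.

Let $j_0=2.40\ldots$ be the first positive zero of the Bessel function $J_0(x)=\int_0^1e^{ix\cos\pi y}\,dy$. Set
$$\alpha(r)=j_0\cos\big(\pi K(r)\big).$$
Then $\alpha'(1)=0$, and the substitution $y=K(r)$ turns the right side of (12) into $tJ_0(j_0)=0$. Thus $E(h)(te_1)=0$.

The map $h$ commutes with multiplication by $e^{i\phi}$. By naturality, $E(h)$ vanishes on the whole circle $\{te^{i\phi}e_1:\phi\in\mathbb R\}$. Its differential is therefore singular at every point of this circle. ∎

The normalized form of the counterexample in [KGJ] also follows: the map $g=h\circ\varphi_{te_1}$ has $E(g)(0)=0$, and $dE(g)_0$ is singular.
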